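\documentclass[11pt]{llncs}

\usepackage{amsmath,amssymb}

\def\htab{\hspace*{2em}}
\def\YES{\texttt{YES}}
\def\poly{\mathrm{poly}}
\def\E{\mathrm{E}}
\def\exprun{\widetilde{O}}

\newtheorem{fact}{Fact}

\begin{document}

\title{A Short Derandomization of HSSW Algorithm for 3-SAT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Makino, Tamaki
and Yamamoto that 3-SAT has an $\exprun(1.3303^n)$-time deterministic
algorithm. A single sampling lemma removes the randomness from both the
initial assignment and the random walk in the algorithm of Hofmeister,
Sch\"oning, Schuler and Watanabe. The resulting algorithm runs in
polynomial space.
\end{abstract}

\section{Introduction}

Local search is a basic tool for solving 3-SAT on $n$ variables in fewer
than $2^n$ steps. Sch\"oning's algorithm~\cite{Sch99} starts from a
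uniformly random assignment, repeatedly flips a random variable of a
falsified clause, and takes expected time $\exprun((4/3)^n)$. (The
notation $\exprun$ hides polynomial factors.) Hofmeister, Sch\"oning,
Schuler and Watanabe~\cite{HSS02} lowered the base to $1.3303$ by biasing
the initial assignment on a set of disjoint clauses. Their algorithm is
known as HSSW.

The randomness was removed in three stages, each with its own covering
code. Dantsin et al.~\cite{DGH02} replaced the uniform initial assignment
by a binary code. Moser and Scheder~\cite{MS11} replaced the walk by a
recursive search guided by a ternary code. Makino, Tamaki and
Yamamoto~\cite{MTY13} replaced the biased initial assignment by a code
whose balls have different radii. They prove that this code exists,
construct it on parts of the variables by approximating set cover one
radius at a time, concatenate the parts, and combine the result with the
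theorems of~\cite{DGH02} and~\cite{MS11}.

Better bounds are now known, with longer proofs. Liu~\cite{Liu18} reached
$1.32793^n$ by extending the same three stages and adding a branching
algorithm. Two preprints of October 2026~\cite{Ope26,Cla26} claim time
$2^{o(n)}$. As described in~\cite{DL26,Maj26}, they use polynomial
interpolation or recursive contraction of tensor networks, with further
machinery for dense formulas. Mazor and Pass~\cite{MP26} have announced an
elementary refutation of the Exponential Time Hypothesis; we have not seen
that manuscript and make no comparison with it.

\subsection*{Our Contribution}

We give a new proof of the main theorem of~\cite{MTY13}.

\begin{theorem}\label{theo:main}
There is a deterministic algorithm that decides 3-SAT in time
$\exprun(1.3303^n)$ and polynomial space.
\end{theorem}

The only algorithmic result we assume is that 2-SAT is solvable in
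polynomial time~\cite{APT79}. In particular, we do not use the theorem of
Moser and Scheder. The proof needs no volume or entropy estimate, no set
cover algorithm, and no choice of radii.

The idea is to stop treating the initial assignment and the walk as two
phases. We start with every variable blank, and regard filling in a blank
and flipping a variable as moves of one process. Each move divides a
certain weight by a random factor of mean at least $1$. To derandomize a
batch of $t$ disjoint moves, we list independent samples of its outcome
and give the $j$-th sample a fraction $1/(t^2j)$ of the time budget. The
identity
\[
 \sum_{j\geq1}\Pr\{Z\geq j\}=\E\lfloor Z\rfloor \qquad (Z\geq 0)
\]
shows that some sample receives enough time, and the slow growth of the
harmonic series shows that we can afford them all. This one argument
(Lemma~\ref{lemm:main}) takes the place of all three codes.

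Several ingredients are borrowed, although we prove each of them below.
The moves, their probabilities and the case distinction on disjoint
clauses come from~\cite{Sch99,HSS02}. Moser and Scheder~\cite{MS11}
introduced the step of either treating $t$ disjoint falsified clauses at
once or falling back on two-way branching. Giving different budgets to
different samples corresponds to the non-uniform radii of~\cite{MTY13}.
The shares proportional to $1/j$ are in the spirit of universal restart
strategies~\cite{LSZ93} and precision sampling~\cite{AKO11}. Our
contribution is the common treatment of all the moves, and the lemma that
derandomizes them together.

\section{Preliminaries}

Let $\varphi$ be a 3-CNF formula over a set $X$ of $n$ variables. We may
assume that no clause is repeated and that no clause contains a variable
twice. A {\em 3-clause} is a clause with exactly three literals. For a
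partial assignment $s$, the {\em restriction} $\varphi|_s$ is obtained by
deleting the clauses that $s$ satisfies and the literals that $s$ makes
false. We write $X(\cdot)$ for the set of variables occurring in an
object.

Choose greedily a maximal set $\varphi'$ of 3-clauses of $\varphi$ on
pairwise disjoint sets of variables, and put $m=|\varphi'|$. Exactly $7^m$
assignments to $X(\varphi')$ satisfy $\varphi'$. By maximality, each of
them restricts $\varphi$ to a 2-CNF formula. This gives the following.

\begin{fact}\label{fact:small}
The satisfiability of $\varphi$ can be decided in time $\exprun(7^m)$ and
polynomial space.
\end{fact}

We now describe the random choices of HSSW, which serve for large $m$.
Partition $X$ into {\em blocks}: the $m$ triples $X(C)$ with
$C\in\varphi'$, and $n-3m$ singletons. A {\em state} is a vector
$y\in\{0,1,*\}^X$ in which each block is either entirely {\em blank}
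(equal to $*$) or has no blank variable. A state {\em falsifies} a clause
if all variables of the clause are non-blank and all its literals are
false. The {\em weight} of a state $y$ with respect to $x\in\{0,1\}^X$ is
\[
 w(x,y)=2^{d}\,(4/3)^{a}\,(7/3)^{b}\ \geq\ 1,
\]
where $d$ is the number of non-blank variables on which $y$ differs from
$x$, and $a$ and $b$ are the numbers of blank singletons and blank
triples. There are three kinds of random {\em moves} available at $y$.
\begin{description}
\item[(S)] For a blank singleton: give its variable a uniformly random
value.
\item[(T)] For a blank triple $X(C)$: give the literals of $C$ random
values, where each pattern with one, two or three true literals has
probability $4/21$, $2/21$ or $3/21$, respectively.
\item[(F)] For a 3-clause $C\in\varphi$ falsified by $y$: flip a uniformly
random variable of $C$.
\end{description}
The variables of a move are those of its block or clause, and moves are
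{\em disjoint} if they share no variable. An assignment $x$ is
{\em admissible} for a move of kind (T) or (F) if it satisfies the clause
$C$; every $x$ is admissible for (S). Thus a satisfying assignment of
$\varphi$ is admissible for all moves.

If a move turns $y$ into $y'$, its {\em gain} is $g=w(x,y)/w(x,y')$. The
gain depends only on the kind of the move, its outcome, and the values
under $x$ of its at most three literals. Fix a constant $p$ with
$1<p\leq2$.

\begin{lemma}\label{lemm:gain}
There is a constant $\lambda>1$ such that, for every move and every
admissible $x$, we have $g^p\leq6$ and $\E[g^p]\geq\lambda$.
\end{lemma}
\begin{proof}
We first check that $\E[g]\geq1$. For (S), the gain is $4/3$ or $2/3$ with
equal probability. For (F), it is $2$ with probability at least $1/3$, and
$1/2$ otherwise. For (T), it is $(7/3)2^{-e}$, where $e$ is the number of
variables of the triple that are set differently from $x$. According as
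$x$ makes one, two or three literals of $C$ true, $21\,\E[2^{-e}]$ equals
\[
 4\cdot\tfrac32+2\cdot\tfrac98+3\cdot\tfrac14,\qquad
 4\cdot\tfrac98+2\cdot\tfrac32+3\cdot\tfrac12,\qquad\text{or}\qquad
 4\cdot\tfrac34+2\cdot\tfrac32+3\cdot1.
\]
All three sums are $9$, so $\E[g]=1$.

Every gain is at most $7/3$, so $g^p\leq6$. No gain equals $1$, so
Bernoulli's inequality $g^p>1+p(g-1)$ gives $\E[g^p]>1$. Only finitely
many distributions of $g$ occur, and we let $\lambda$ be the least value
of $\E[g^p]$.
\qed
\end{proof}

\section{A derandomization by one sampling lemma}

Fix an integer $t\geq5$ with $\lambda^t\geq t^2(3t+1)$, and put $N=6^t$.
These constants depend only on $p$, and they satisfy
\begin{equation}\label{eq:harmonic}
 \sum_{j=1}^{N}\frac1{t^2j}\ \leq\ \frac{1+t\ln 6}{t^2}\ \leq\ \frac12.
\end{equation}

\begin{lemma}\label{lemm:main}
Given a state $y$ and $t$ pairwise disjoint moves available at $y$, we can
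deterministically compute in polynomial time states $y_1,\dots,y_N$ with
the following property. For every $x$ that is admissible for these moves,
there is a $j$ such that
\begin{equation}\label{eq:main}
 w(x,y_j)^p\ \leq\ \frac{w(x,y)^p}{t^2j}.
\end{equation}
\end{lemma}
\begin{proof}
Let $y'$ be the random state obtained by making the $t$ moves
independently, and let $y_1,\dots,y_N$ be independent copies of $y'$. Fix
an admissible $x$, and put $G=(w(x,y)/w(x,y'))^p$. Since the moves are
disjoint, $G$ is the product of their $t$ independent values of $g^p$. By
Lemma~\ref{lemm:gain}, $G\leq N$ and $\E[G]\geq\lambda^t$.

The state $y_j$ satisfies (\ref{eq:main}) with probability
$q_j=\Pr\{G/t^2\geq j\}$, and
\[
 \sum_{j=1}^N q_j\ =\ \E\lfloor G/t^2\rfloor\ \geq\ \lambda^t/t^2-1\ \geq\ 3t.
\]
Hence (\ref{eq:main}) fails for all $j$ with probability
$\prod_j(1-q_j)\leq\exp(-3t)$. This event depends on $x$ only through the
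at most $3t$ variables of the moves. As $2^{3t}\exp(-3t)<1$, some list of
$N$ outcomes works for every admissible $x$.

When outcomes are written as values of literals, whether a list works
depends only on the kinds of the $t$ moves. So we fix one working list for
each of the $3^t$ sequences of kinds, and include this finite table in the
algorithm.
\qed
\end{proof}

Figure~\ref{fig:search} shows the algorithm. Its parameter $B$ is a time
budget.

\begin{figure}[ht]
\begin{quote}
$\texttt{Search}(y,B)$ \\
\htab If $B<1$, return \\
\htab Choose greedily a maximal set $M$ of disjoint moves at $y$ \\
\htab If $|M|\geq t$, then \\
\htab\htab Apply Lemma~\ref{lemm:main} to $t$ moves of $M$ \\
\htab\htab \textbf{for} $j=1,\dots,N$: run $\texttt{Search}(y_j,B/(t^2j))$ \\
\htab If $|M|<t$, then \\
\htab\htab \textbf{for each} $s\in\{0,1\}^{X(M)}$: run
$\texttt{Branch}(\varphi|_s,y,B)$ \\ \\
$\texttt{Branch}(\psi,y,B)$ \\
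\htab If $B<1$, return \\
\htab If $y$ satisfies $\psi$, output $\YES$ and halt \\
\htab Choose a clause $C\in\psi$ falsified by $y$ \\
\htab \textbf{for each} literal $\ell\in C$: run
$\texttt{Branch}(\psi|_{\ell=1},y,B/2)$
\end{quote}
\caption{Algorithm \texttt{Search}}\label{fig:search}
\end{figure}

\begin{lemma}\label{lemm:search}
Let $B\geq1$ be a rational number with $O(n)$ bits. Then
$\texttt{Search}(y,B)$ runs in time $\exprun(B)$ and polynomial space. It
outputs $\YES$ only if $\varphi$ is satisfiable, and it does so whenever
$w(x,y)^p\leq B$ for some satisfying assignment $x$.
\end{lemma}
\begin{proof}
We begin with the time bound. Consider a call with budget $B'\geq1$ in
which $|M|<t$. A blank block is disjoint from all other available moves,
so by maximality $X(M)$ contains every blank variable. Also by maximality,
$X(M)$ meets every 3-clause that the current state falsifies. Thus each
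formula passed to \texttt{Branch} has only non-blank variables, and its
falsified clauses have at most two literals. So \texttt{Branch} makes at
most two recursive calls, each with half its budget, and takes time
$\exprun(B')$. It is started at most $8^t=O(1)$ times.

It follows that every call of \texttt{Search} with budget $B'\geq1$ takes
time $\exprun(B')$ outside its recursive calls. We charge calls with
budget below $1$ to their parents. By (\ref{eq:harmonic}), the budgets of
the calls of \texttt{Search} at depth $k$ sum to at most $B/2^k$. The
total time is therefore $\exprun(B)$. The recursion has depth $O(n)$ and
all budgets have $O(n)$ bits, so the space is polynomial.

The output $\YES$ is given only when a restriction of $\varphi$ is
satisfied. Conversely, suppose that $x$ satisfies $\varphi$ and
$w(x,y)^p\leq B$. Since weights are at least $1$, a call with this
property does not return on its first line. If $|M|\geq t$, then by
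Lemma~\ref{lemm:main} one of its recursive calls has the property too.
Unless $\YES$ is output earlier, we therefore reach a call that has the
property and has $|M|<t$.

In that call, take the $s$ that agrees with $x$. Then \texttt{Branch}
starts with the following invariant: $x$ satisfies $\psi$, and the budget
is at least $2^d$, where $d$ is the number of variables not fixed by the
restriction on which $x$ and $y$ differ. If $y$ does not satisfy $\psi$,
the chosen clause contains a literal $\ell$ that is true under $x$ and
false under $y$. The call for $\ell$ lowers $d$ by one and keeps the
invariant. At the latest when $d=0$, the output is $\YES$.
\qed
\end{proof}

We now prove Theorem~\ref{theo:main}. Take $p=1.0001$ and $\alpha=11/75$.
From $\ln7<1.945911$, $\ln(4/3)<0.287683$ and $\ln(64/63)>0.015748$ we get
\begin{equation}\label{eq:numbers}
 \max\Bigl\{\alpha\ln7,\ \ p\Bigl(\ln\frac43-\alpha\ln\frac{64}{63}\Bigr)\Bigr\}
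 \ <\ 0.285403\ <\ \ln1.3303.
\end{equation}
If $m\leq\alpha n$, then $7^m\leq1.3303^n$ by (\ref{eq:numbers}), and we
use Fact~\ref{fact:small}. If $m>\alpha n$, let $y$ be the all-blank
state. For every $x$, (\ref{eq:numbers}) gives
\[
 w(x,y)^p
 =\left(\Bigl(\frac43\Bigr)^{n-3m}\Bigl(\frac73\Bigr)^{m}\right)^{p}
 =\left(\Bigl(\frac43\Bigr)^{n}\Bigl(\frac{63}{64}\Bigr)^{m}\right)^{p}
 \leq1.3303^n.
\]
By Lemma~\ref{lemm:search}, $\texttt{Search}(y,1.3303^n)$ outputs $\YES$
exactly when $\varphi$ is satisfiable, within the claimed time and space.
\qed

\section{Conclusion}

One table of constant size suffices to derandomize all of HSSW. The
argument loses nothing in the exponent beyond an arbitrary $\epsilon>0$.
Taking $p$ close to $1$ and $\alpha$ close to
$\alpha_0=\ln(4/3)/\ln(64/9)$ gives time
$\exprun((7^{\alpha_0}+\epsilon)^n)$, where $7^{\alpha_0}=1.33025\ldots$,
which is the sharp form of the bound in~\cite{MTY13}. For a state without
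blanks, Lemma~\ref{lemm:search} is the $\exprun((2+\epsilon)^r)$-time
search of~\cite{MS11} from an assignment at distance $r$ from a solution.

The table is very large when $p$ is close to $1$, so the algorithm is of
theoretical interest only. It would be interesting to know whether a small
explicit set of branching rules can reach the same bound.

\end{document}
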